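# Infinite products without the Baire property, and a question of Cannon and Conner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corson and Shelah proved, in ZF + DC + "every set of reals has the Baire property", that a homomorphism which does not eventually kill a deeply concatenable sequence has image of size at least continuum. We prove this from a strictly weaker partition property. We also prove it from the Ramsey property, using no choice at all. We determine the exact strength over ZF of their theorem for countable targets, and of their theorems on length functions and freeness. Finally, we answer negatively in ZFC the question of Cannon and Conner to which they applied their theorem, and we show that its Borel case is independent of ZFC.

## 1. Introduction

### Previous results

Following Corson and Shelah [4], we consider two kinds of sequences $(g_n)$ in a group $G$ for which an ordered product $g^A$ is defined for every $A\subseteq\omega$.

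1. $G$ is a Hausdorff topological group, and for every $A$ the products $\prod_{n\in A,\,n<m}g_n$ converge to an element $g^A$.
2. $G\le\pi_1(X,x)$ and $g_n=[l_n]$, where the loops $l_n$ converge to $x$. For every $A$, the group $G$ contains the class $g^A$ of the concatenation $l^A$ of $(l_n)_{n\in A}$.

We call both kinds *deep sequences*. Write $|X|\le|Y|$ if $X$ injects into $Y$. Let BP and LM say that all subsets of $2^\omega$ have the Baire property, respectively are Lebesgue measurable. The main theorem of [4] is that ZF + DC + BP proves:

> **(A)** If $(g_n)$ is deep in $G$ and $\phi:G\to H$ is a homomorphism with $\phi(g_n)\ne1$ for infinitely many $n$, then $|2^\omega|\le|H|$.

Under the same hypothesis, [4] proves:

> **(B)** Every length function is bounded on every deep sequence.
>
> **(F)** No free group has a deep sequence of nonidentity elements.

A *length function* is a map $L:G\to[0,\infty)$ with $L(1)=0$, $L(g^{-1})=L(g)$ and $L(gh)\le L(g)+L(h)$. Blass [1] had shown under this hypothesis that the group of bounded integer sequences is not free abelian.

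There are related implications for special groups. Larson and Zapletal [11] showed in ZF that a discontinuous homomorphism between separable Banach spaces yields a Vitali set. In ZF + DC, a non-open subgroup of countable index in a Polish group yields $k$-colourings of the Hamming graph on $k^\omega$ for infinitely many $k$ [13, Theorem 28]. The Ramsey property excludes Vitali sets and Hamel bases; see [8].

Corson and Shelah applied (A) to the following problem.

> **Question (Cannon–Conner).** Let $X$ be a separable, locally path connected metric space. Suppose some essential loop at $x$ is homotopic, with endpoints fixed, to arbitrarily small loops. Must $\pi_1(X,x)$ be uncountable?

For Polish $X$ the answer is yes, by the method of Shelah [15] and Pawlikowski [12]; see [3]. It is also yes under ZF + DC + BP. In [4] the question is recorded as open in ZFC, even for Borel $X$.

### New results

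A *doughnut* [5] is a set $[A,B]=\{C:A\subseteq C\subseteq B\}$, where $A\subseteq B\subseteq\omega$ and $B\setminus A$ is infinite. Consider the following statements.

- $\mathsf D_k$: every subset of $\mathcal P(\omega)^k$ contains or is disjoint from a product of $k$ doughnuts.
- $\mathsf R$ (the Ramsey property): every subset of $[\omega]^\omega$ contains or is disjoint from $[M]^\omega$ for some infinite $M$.

Let $E_0$ be equality modulo finite sets on $\mathcal P(\omega)$.

**Theorem 1.**

- (a) ZF + $\mathsf R$ proves (A).
- (b) ZF + DC + $\mathsf D_2$ proves (A).
- (c) ZF + DC + $\mathsf D_1$ proves (A) for deep sequences of the first kind in abelian groups.
- (d) In ZF + DC + BP, if $\phi(g_n)$ takes one nonidentity value infinitely often, the conclusion of (A) improves to $|\mathcal P(\omega)/E_0|\le|H|$.

Over ZF + DC, each of BP and LM implies $\mathsf D_2$ (Lemma 5). Relative to an inaccessible cardinal, ZF + DC + LM + ¬BP is consistent [14]. So the hypothesis of (b) is strictly weaker than that of [4]. In (d), recall that $|2^\omega|<|\mathcal P(\omega)/E_0|$ under BP.

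For countable targets we find the weakest possible hypothesis. For $m$ zero or prime, let $\mathsf C_m$ assert that there is a map
$$c:\mathcal P(\omega)\to\mathbb Z/m\mathbb Z\quad\text{with}\quad c(A\cup\{n\})=c(A)+1\ \text{ whenever }n\notin A.$$
Such maps are the "chameleons" of Mathias and his collaborators. For $m=2$ they are the parity functions of [7].

**Theorem 2 (ZF).** For a well-orderable group $H$, the following are equivalent.

- (i) Some homomorphism into $H$ is nontrivial on infinitely many terms of some deep sequence.
- (ii) For some $m$, zero or prime, $H$ contains $\mathbb Z/m\mathbb Z$ and $\mathsf C_m$ holds.

In particular, (A) holds for all countable $H$ if and only if $\mathsf C_p$ fails for every prime $p$.

A *selector* is a set meeting each $E_0$-class exactly once. Its existence is equivalent to that of a Vitali set (see [11]).

**Theorem 3 (ZF).** Each of (B) and (F) is equivalent to the nonexistence of a selector. If there is no selector, then (F) also holds for free abelian groups.

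Theorems 2 and 3 remain true if only one kind of deep sequence is allowed.

**Theorem 4 (ZFC).** Let $H$ be any finite group.

- (a) There are a path connected, locally path connected $X\subseteq\mathbb R^7$ and $x\in X$ such that $\pi_1(X,x)\cong H$ and every element of $\pi_1(X,x)$ has a representative in every neighbourhood of $x$.
- (b) If $V=L$, then $X$ can be taken to be Borel.
- (c) Under MA + ¬CH, the Cannon–Conner question has a positive answer for all Borel subsets of Polish spaces.

Thus the answer to the question is no, and its Borel case is independent of ZFC. In particular, under choice (A) fails even for the identity map of a fundamental group. Part (c) is the known category argument, while (a) and (b) are new. We do not determine the exact strength of (A) for targets that cannot be well-ordered.

## 2. Proof of Theorem 1

Sections 2 and 3 take place in ZF unless stated otherwise. Write $F<A$ if every element of $F$ is less than every element of $A$.

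A *product system* in a group $H$ is a map $f:\mathcal P(\omega)\to H$ such that
$$f(F\cup A)=f(F)f(A)\qquad\text{whenever $F$ is finite and }F<A.$$
Put $f_n=f(\{n\})$, and call $f$ *proper* if all $f_n\ne1$. If $F_0<F_1<\cdots$ are nonempty finite sets, then $A\mapsto f(\bigcup_{n\in A}F_n)$ is again a product system, called a *blocking* of $f$.

If $A\triangle B$ is finite and its maximum $n$ lies in $A$, then
$$f(A)f(B)^{-1}=f(A\cap n)\,f_n\,f(B\cap n)^{-1}.\tag{1}$$
Hence a proper system takes different values on sets that differ in exactly one point. In particular, it is not constant on any doughnut.

In the situation of (A), the map $A\mapsto\phi(g^A)$ is a product system. After passing to a subsequence it is proper. Fix such a proper system $f$.

**Proof of (a).** For infinite $C=\{c_0<c_1<\cdots\}$, put $C^0=\{c_0,c_2,\dots\}$ and $C^1=\{c_1,c_3,\dots\}$. Let $M$ be homogeneous for the set $\{C:f(C^0)=f(C^1)\}$. If both $M$ and $M\setminus\{\min M\}$ were in this set, then
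$$f(M^0)=f(M^1)=f(M^0\setminus\{\min M\}),$$
contradicting properness. So $f(C^0)\ne f(C^1)$ for every infinite $C\subseteq M$.

Order $2^{<\omega}$ first by length and then lexicographically, and enumerate $M$ increasingly as $(m_s)_{s\in2^{<\omega}}$. For $\alpha\in2^\omega$, let $A_\alpha=\{m_{\alpha|n}:n\in\omega\}$.

Suppose $\alpha<_{\rm lex}\beta$. The finite set $F=A_\alpha\cap A_\beta$ is an initial segment of both sets, and their remaining elements alternate. With $C=A_\alpha\triangle A_\beta$ we get
$$f(A_\alpha)=f(F)f(C^0)\ne f(F)f(C^1)=f(A_\beta).$$
Thus $\alpha\mapsto f(A_\alpha)$ is injective. ∎

**Proof of (b).** We claim that every doughnut $D$ contains doughnuts $D_0,D_1$ with disjoint $f$-images. Identify $D$ with $\mathcal P(\omega)$ through its free coordinates, and apply $\mathsf D_2$ to $\{(A,B)\in D^2:f(A)=f(B)\}$. This set contains no product of doughnuts, because $f$ is not constant on a doughnut. The claim follows.

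By DC, choose doughnuts $D_s$ for $s\in2^{<\omega}$ such that $D_{s0},D_{s1}\subseteq D_s$ have disjoint images. Let $A_\alpha$ be the union of the least elements of the $D_{\alpha|n}$. Then $A_\alpha\in\bigcap_nD_{\alpha|n}$, so $\alpha\mapsto f(A_\alpha)$ is injective. ∎

**Proof of (c).** Here $f(A\cup B)=f(A)f(B)$ for all disjoint $A,B$. It suffices to prove the claim from (b).

Let $D=[A,B]$. By $\mathsf D_1$ there is a doughnut $[C,C\cup I]\subseteq[\emptyset,B\setminus A]$, with $C\cap I=\emptyset$, on which $f$ omits the value $1$. Choose $J\subseteq I$ with $J$ and $I\setminus J$ infinite, and put
$$D_0=[A,A\cup J],\qquad D_1=[A\cup C\cup J,\ A\cup C\cup I].$$
If $P\in D_0$ and $Q\in D_1$, then $P\subseteq Q$ and $Q\setminus P\in[C,C\cup I]$. Hence $f(Q)=f(P)f(Q\setminus P)\ne f(P)$. ∎

**Lemma 5 (ZF + DC).** A subset of $\mathcal P(\omega)^2$ contains a product of two doughnuts if it is nonmeagre with the Baire property, or measurable with positive measure.

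*Proof.* Identify $\mathcal P(\omega)^2$ with $2^\omega$ using even and odd coordinates. We need a doughnut whose free coordinates $n_0<n_1<\cdots$ satisfy $n_k\equiv k\pmod 2$.

In the first case the set contains $U\cap\bigcap_kO_k$, with $U$ basic open and each $O_k$ dense open. Fix initial coordinates so as to lie in $U$. At stage $k$, leave one new coordinate of the required parity free. Then fix finitely many further coordinates so that all $2^{k+1}$ assignments to the free coordinates force membership in $O_k$.

In the second case the set contains a compact set $C_0$ of positive measure. Let $\tau_n$ flip coordinate $n$. Approximation by clopen sets shows that $\mu(C\cap\tau_nC)\to\mu(C)$ for compact $C$. So we can choose $n_k$ of the required parity such that $C_{k+1}=C_k\cap\tau_{n_k}C_k$ has positive measure. Then $\bigcap_kC_k$ is nonempty, closed, and invariant under every $\tau_{n_k}$. It therefore contains the required doughnut. ∎

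**Proof of (d).** We use the usual Glimm–Effros construction. We may assume $f_n=h\neq1$ for all $n$. By Lemma 5, the relation $f(A)=f(B)$ is meagre. So it misses $\bigcap_kO_k$ for some decreasing dense open sets $O_k$.

Recursively choose nonempty binary strings $s_k^0,s_k^1$ of equal length with the following property. For all $u,v$ of the form $s_0^{i_0}\cdots s_{k-1}^{i_{k-1}}$ and each $i<2$, every pair of sequences extending $(us_k^i,vs_k^{1-i})$ lies in $O_k$. This requires finitely many applications of density. By replacing $(s_k^0,s_k^1)$ with $(s_k^0s_k^1,s_k^1s_k^0)$ at stage $k$, we also ensure that the two strings have equally many ones.

Let $A_\alpha=s_0^{\alpha(0)}s_1^{\alpha(1)}\cdots$. If $\alpha\,E_0\,\beta$, then $f(A_\alpha)=f(A_\beta)$, because $f(F)=h^{|F|}$ for finite $F$. Otherwise $(A_\alpha,A_\beta)\in\bigcap_kO_k$, and the values differ. ∎

## 3. Proofs of Theorems 2 and 3

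Let $F_n$ be the free group on $a_0,\dots,a_{n-1}$. Let $\hat F=\varprojlim F_n$, where the bonding maps kill the last generator and each $F_n$ is discrete. Let $K\le\hat F$ be generated by the ordered products $a^A$, for $A\subseteq\omega$. Then $(a_n)$ is a deep sequence of the first kind in $K$.

**Lemma 6.** For every product system $f$ in a group $H$, there is a homomorphism $K\to H$ with $a^A\mapsto f(A)$ for all $A$.

*Proof.* Consider a relation among $a^{A_1},\dots,a^{A_r}$. Choose $m$ such that each $A_i\setminus m$ is empty or infinite, and any two of these tails that are $E_0$-equivalent are equal. Let $B_1,\dots,B_k$ be the distinct nonempty tails. The product system identities rewrite the relation in terms of $a_0,\dots,a_{m-1},a^{B_1},\dots,a^{B_k}$. It suffices to show that these elements are freely independent, since the relation then holds in every product system.

Choose $m<m_1<m_2<M$ such that:

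- the sets $B_i\cap[m,m_1)$ are distinct;
- every $B_i$ meets $[m_1,m_2)$;
- the sets $B_i\cap[m_2,M)$ are distinct.

The image $u_i$ of $a^{B_i}$ in $F_M$ is a positive word in $a_m,\dots,a_{M-1}$. For $i\ne j$, cancellation in $u_i^{-1}u_j$ involves only indices below $m_1$. Cancellation in $u_iu_j^{-1}$ involves only indices at least $m_2$. There is no cancellation between factors of the same sign. So in a nonempty reduced word in the $u_i$, the letters with indices in $[m_1,m_2)$ survive. Hence $a_0,\dots,a_{m-1},u_1,\dots,u_k$ are freely independent. ∎

Let $l_n$ be the standard loops of the Hawaiian earring. The natural map from $\langle[l^A]:A\subseteq\omega\rangle$ to $K$ has an inverse by Lemma 6. So $(a_n)$ in $K$ is also a deep sequence of the second kind.

**Lemma 7.** Suppose a well-orderable group $H$ has a proper product system $f$. Then either there is a selector, or there is a prime $p$ such that $H$ has an element of order $p$ and $\mathsf C_p$ holds.

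*Proof.* Let $S_m=\{f(F):F\subseteq\omega\setminus m\text{ finite}\}$.

Suppose every $S_m$ is infinite. Construct a blocking $f'$ recursively so that
$$f'_n\notin\{f'(P)^{-1}f'(Q):P,Q\subseteq n\}.$$
No choice is needed, since the finite subsets of $\omega$ are well-orderable. By (1), $f'$ is injective on each $E_0$-class. Select from each class the member with least $f'$-value.

Suppose instead that some $S_m$ is finite. Then some element other than $1$ equals $f_n$ for infinitely many $n$. All its positive powers lie in $S_m$, so it has finite order. Hence some blocking has $f'_n=h$ for all $n$, where $h$ has prime order $p$. By (1), $f'(A\cup\{n\})=hf'(A)$ for $n\notin A$. Define $c(A)\in\mathbb Z/p\mathbb Z$ by
$$f'(A)=h^{c(A)}\min\bigl(\langle h\rangle f'(A)\bigr).$$
Then $c$ witnesses $\mathsf C_p$. ∎

**Proof of Theorem 2.** A selector implies every $\mathsf C_m$. Indeed, if $A^*$ is the selected member of the class of $A$, take $c(A)=|A\setminus A^*|-|A^*\setminus A|$. Every nontrivial group contains $\mathbb Z$ or some $\mathbb Z/p\mathbb Z$. So Lemma 7 gives (i)⇒(ii).

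Conversely, let $h$ generate a copy of $\mathbb Z/m\mathbb Z$ in $H$, and let $c$ witness $\mathsf C_m$. Then $f(A)=h^{c(A)-c(\emptyset)}$ is a product system. Lemma 6 gives a homomorphism $K\to H$ sending every $a_n$ to $h$.

The last assertion follows because $\mathsf C_0$ implies every $\mathsf C_p$. ∎

**Proof of Theorem 3.** Suppose first that there is a selector. We may assume that it contains $\emptyset$. Let $\mathcal T$ be the set of its infinite members. Assign arbitrary elements $h_n$ and $h_A$ of a group to $n\in\omega$ and $A\in\mathcal T$, and put $h_\emptyset=1$. Writing $h^F$ for the finite ordered product of the $h_n$, define
$$f(B)=h^{B\cap m}\,(h^{B^*\cap m})^{-1}\,h_{B^*},\qquad\text{where }B\setminus m=B^*\setminus m.$$
This is independent of $m$, and it is a product system with the assigned values. By Lemma 6, $K$ is free on its generating set $\{a_n:n\in\omega\}\cup\{a^A:A\in\mathcal T\}$. So (F) fails. Weighted word length, with weight $n+1$ on $a_n$ and weight $1$ on the other generators, refutes (B).

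Now suppose that there is no selector. We show that $L(f_n)$ is bounded for every product system $f$ and length function $L$. The argument adapts that of [11]. If $L(f_n)$ is unbounded, pass to a subsequence with
$$L(f_n)>n+2\sum_{i<n}L(f_i).$$
By (1), if $\max(A\triangle B)=n$, then $L(f(A))+L(f(B))>n$. So each $A$ has only finitely many $E_0$-equivalent $B$ with $L(f(B))\le L(f(A))$. Thus $L\circ f$ attains its minimum on each class at a nonempty finite set. Taking the lexicographically least minimizer gives a selector, a contradiction. This proves (B).

For (F), suppose a free group has a proper system $f$. The basis letters occurring in the reduced words $f_n$ can be enumerated by first appearance. Retracting onto the subgroup they generate gives a proper system in a countable torsion-free group. This contradicts Lemma 7.

Finally, suppose $f$ is proper in a free abelian group, and let $L$ be the Euclidean norm with respect to a basis. By the parallelogram law, any $N$ of the $f_n$ have a signed sum of norm at least $\sqrt N$. So they have a subsum of norm at least $\sqrt N/2$. Hence $L$ is unbounded on the terms of some blocking, a contradiction. ∎

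It follows that (A) implies (B) in ZF. The converse is not provable, relative to an inaccessible cardinal. A nonprincipal ultrafilter $U$ on $\omega$ gives $\mathsf C_p$, via $c(A)=\lim_U(|A\cap n|\bmod p)$. By Di Prisco and Todorcevic [6], such an ultrafilter can exist when there is no selector.

## 4. The counterexample in ZFC

From now on we work in ZFC and fix a finite group $H$.

A *cocycle* on a space is an $H$-valued function $\phi$ on its paths that is invariant under homotopy with fixed endpoints and satisfies $\phi(\alpha*\beta)=\phi(\alpha)\phi(\beta)$. We use van Kampen's theorem in its groupoid form: cocycles on the members of an open cover that agree on overlaps glue to a unique cocycle. Its value on a path is computed by subdivision.

A *pair* $(X,\phi)$ consists of a nonempty relatively compact subset $X$ of a separable Hilbert space $E$, and a cocycle $\phi$ on $X$. An *extension* is a pair $(X',\phi')$ with $X\subseteq X'$ and $\phi'$ extending $\phi$. The Hilbert space may be enlarged by an orthogonal summand. Dimension means covering dimension.

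We alternate two operations. One kills the loops of value $1$, and the other restores local path connectedness.

### 4.1. Killing loops

**Lemma 8.** Let $(X,\phi)$ be a pair with $\dim X\le2$, and let $x\in X$. There is an extension $(X',\phi')$ with $\dim X'\le2$ in which every loop $\gamma$ of $X$ at $x$ with $\phi(\gamma)=1$ is null-homotopic.

*Proof.* Let $\Omega$ be the Polish space of maps $(S^1,1)\to(\overline X,x)$, and let $N\subseteq\Omega$ be the set of loops to be killed. Put $C=[1,2]\setminus\mathbb Q$, a copy of Baire space. Choose a continuous map $s\mapsto\lambda_s$ from $C$ to $\Omega$ and a set $S\subseteq C$ whose image is $N$. Define
$$j(s,z,t)=\bigl((1-t)\lambda_s(z),\ t,\ t(1-t)sz\bigr)\in E\oplus\mathbb R\oplus\mathbb C.$$
This map embeds $C\times S^1\times(0,1)$. At $t=1$ it has the single value $o=(0,1,0)$. Let
$$X'=X\cup j(S\times S^1\times[0,1]).$$
This set is relatively compact, and every loop in $N$ is null-homotopic in it. The subsets $X$ and $\{o\}$ are closed in $X'$, and the rest is an $F_\sigma$ subset of dimension at most $2$. So $\dim X'\le2$ by the countable sum theorem.

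Cover $X'$ by $U=\{t<1\}$ and $U'=\{t>0\}$. The map $r(e,t,w)=e/(1-t)$ retracts $U$ onto $X$. On $U$, use the cocycle $\alpha\mapsto\phi(r\circ\alpha)$.

On $U'$, define $b(o)=1$, and for $0<t<1$ and $0\le\theta<1$ define
$$b\bigl(j(s,e^{2\pi i\theta},t)\bigr)=\phi\bigl(u\mapsto\lambda_s(e^{2\pi i\theta u})\bigr).$$
On $U'$, use the cocycle $\alpha\mapsto b(\alpha(0))^{-1}b(\alpha(1))$.

Along a path in $U\cap U'$ the parameter $s$ is constant, because $C$ is totally disconnected. Since $\phi(\lambda_s)=1$, the two cocycles agree on that path. They glue to the required $\phi'$. ∎

### 4.2. Restoring local path connectedness

Attaching a null sequence of arcs is a standard way to make a space locally path connected, and it keeps essential loops essential [2]. We need a stronger fact: cocycles extend over the arcs. The difficulty is that a path may leave and re-enter the original space infinitely often.

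**Lemma 9.** Every pair $(X,\phi)$ with $\dim X\le2$ has an extension $(Y,\psi)$ with $Y$ path connected, locally path connected, and of dimension at most $2$.

*Proof.* **Step 1: the space.** Choose finite sets $P_0\subseteq P_1\subseteq\cdots\subseteq X$ such that each $x\in X$ is at distance less than $2^{-k}$ from some $p_k(x)\in P_k$. At level $0$, list all pairs in $P_0^2$. At level $k\geq1$, list all pairs in $P_k^2$ at distance less than $2^{2-k}$. Enumerate these lists consecutively as $(y_n,y_n')_{n\in\omega}$.

Let $(\delta_n)$ be the standard basis of $\ell^2(\mathbb C)$, and put
$$e_n(t)=\bigl((1-t)y_n+ty'_n,\ 2^{-n}(1-e^{2\pi it})\delta_n\bigr),\qquad Y=X\cup\bigcup_ne_n([0,1]).$$
The sets $e_n((0,1))$ are disjoint open arcs, are open in $Y$, and have diameters tending to $0$. So $Y$ is relatively compact and $\dim Y\le2$.

For $x\in X$, the points $p_k(x)$ and $p_{k+1}(x)$ are joined by an arc of level $k+1$. Concatenating these arcs gives a path from $p_k(x)$ to $x$, whose diameter tends to $0$ as $k\to\infty$, uniformly in $x$. If $\|x-x'\|<2^{-k}$, then $p_k(x)$ and $p_k(x')$ are joined at level $k$. So nearby points of $X$ are joined by small paths in $Y$. A point of an attached arc that is close to $X$ is joined to $X$ by a small subarc. Thus $Y$ is locally path connected. The arcs of level $0$ make it path connected.

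**Step 2: lifting to trees.** Projection to the first $n$ coordinates of $\ell^2(\mathbb C)$ gives a map $q_n:Y\to R_n$ onto a wedge of $n$ circles. Let $T_n$ be the universal cover of $R_n$. It is a tree with vertex set $F_n$. The projections $R_{n+1}\to R_n$ lift to equivariant maps $T_{n+1}\to T_n$ fixing $1$. The group $\hat F$ is contained in $T=\varprojlim T_n$ and acts on it.

Let $D$ be a compact interval or a square. A *lift* of a map $g:D\to Y$ is a map $\tilde g=(\tilde g_n):D\to T$ such that each $\tilde g_n$ lifts $q_ng$. By covering space theory, lifts exist and are determined by their value at one point. Any two lifts differ by a unique element of $\hat F$.

Fix a lift. For $v=(v_n)\in\hat F$, put $D_v=\tilde g^{-1}(v)$. This set is closed, and $g(D_v)\subseteq X$.

*Claim 1. If $D_v\neq\emptyset$, there is a unique continuous $g_v:D\to X$ that equals $g$ on $D_v$ and is locally constant on $D\setminus D_v$. Its image is $g(D_v)$.*

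For $\tau\in T_n\setminus\{v_n\}$, the geodesic from $v_n$ to $\tau$ begins with a half-edge. This half-edge corresponds to one end of one arc $e_i$. Let $\epsilon_n(v,\tau)\in X$ be the endpoint of $e_i$ at that end. It depends only on the component of $T_n\setminus\{v_n\}$ containing $\tau$.

Let $z\notin D_v$, and let $z^*$ be a nearest point of $D_v$. For large $n$ we have $\tilde g_n(z)\ne v_n$. Let $z_n$ be the last point of the segment $[z^*,z]$ that $\tilde g_n$ maps to $v_n$. Immediately after $z_n$, the lifted segment lies in the half-edge pointing towards $\tilde g_n(z)$. Hence $g(z_n)=\epsilon_n(v,\tilde g_n(z))$.

The points $z_n$ move monotonically towards $z^*$. Their limit lies in $D_v$, so it equals $z^*$. We may therefore define
$$g_v(z):=g(z^*)=\lim_n\epsilon_n(v,\tilde g_n(z)).\tag{2}$$

Choose $n$ and a connected neighbourhood $O$ of $z$ with $v_n\notin\tilde g_n(O)$. For every $m\ge n$, the set $\tilde g_m(O)$ is connected and misses $v_m$. By (2), $g_v$ is constant on $O$. Continuity at a point $z'\in D_v$ follows from $|z^*-z'|\le2|z-z'|$. Finally, any map with the stated properties is constant on $[z^*,z]$, which gives uniqueness. This proves Claim 1.

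By uniqueness, the restriction of $g_v$ to a segment $J\subseteq D$ is $(g|J)_v$ if $J$ meets $D_v$. Otherwise it is constant.

Call a subset of $\hat F$ *bounded* if its image in each $F_n$ is finite. By compactness, $\hat F\cap\tilde g(D)$ is bounded.

*Claim 2. A finitely generated subgroup $\Gamma\le\hat F$ meets each bounded set in a finite set.*

This is Higman's argument [9]. The images $\Gamma_n\le F_n$ are free, and their ranks are nondecreasing and bounded. Free groups of finite rank are Hopfian, so the surjections $\Gamma_{n+1}\to\Gamma_n$ are eventually isomorphisms. Hence $\Gamma$ injects into some $F_n$, which proves Claim 2.

**Step 3: partial extensions.** Let $\Gamma\subseteq\hat F$ be any set with $\Gamma\cap\tilde g(D)$ finite. For each $v$ in this intersection, consider the cocycle $\beta\mapsto\phi(g_v\circ\beta)$ on the open set
$$D\setminus\bigcup_{w\in\Gamma\setminus\{v\}}D_w.$$
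These open sets cover $D$. An overlap of two of them misses every $D_w$ with $w\in\Gamma$, so both cocycles are trivial on it. They therefore glue to a cocycle $\theta^{\tilde g}_\Gamma$ on $D$. If $\Gamma\cap\tilde g(D)=\emptyset$, take the trivial cocycle. The construction commutes with restriction to segments, and $\theta^{w\tilde g}_{w\Gamma}=\theta^{\tilde g}_\Gamma$ for $w\in\hat F$.

Define $\sigma:Y\to T$ as follows. On $X$ it equals $1$. For $0<t<1$, let $\sigma(e_n(t))$ be the endpoint of the lift of $e_n|[0,t]$ starting at $1$. For a path $\alpha$ in $Y$, let $\tilde\alpha$ be its lift starting at $\sigma(\alpha(0))$. This lift ends at $w(\alpha)\sigma(\alpha(1))$ for a unique $w(\alpha)\in\hat F$. Put
$$\phi_\Gamma(\alpha)=\theta_\Gamma^{\tilde\alpha}(\mathrm{id}_{[0,1]}).$$

Explicitly, subdivide $[0,1]$ into intervals $J$ such that each $\tilde\alpha(J)$ contains at most one $v\in\Gamma$. Then $\phi_\Gamma(\alpha)$ is the ordered product of the values $\phi(\alpha_v|J)$, where intervals with no such $v$ contribute $1$.

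By Claim 2, $\phi_\Gamma$ is defined on all paths when $\Gamma$ is a finitely generated subgroup. It then has three properties.

1. *It is homotopy invariant.* Let $g$ be a homotopy with fixed endpoints, lifted to start at the point prescribed by $\sigma$. Then $g$, $\tilde g$ and all $g_v$ are constant on the two vertical sides of the square. So $\theta^{\tilde g}_\Gamma$ has equal values on the top and bottom sides.
2. *It agrees with $\phi$ on paths in $X$.* The lift of such a path is constantly $1\in\Gamma$.
3. *If $w(\alpha)\in\Gamma$, then $\phi_\Gamma(\alpha*\beta)=\phi_\Gamma(\alpha)\phi_\Gamma(\beta)$.* The lift of $\alpha*\beta$ is $\tilde\alpha*(w(\alpha)\tilde\beta)$, and $w(\alpha)\Gamma=\Gamma$.

**Step 4: the limit.** Let $\mathcal G$ be the set of finitely generated subgroups of $\hat F$. A *cone* is a set $\{\Gamma\in\mathcal G:\Gamma\supseteq\Gamma_0\}$ with $\Gamma_0\in\mathcal G$. Since $\mathcal G$ is directed, some ultrafilter $\mathcal U$ on $\mathcal G$ contains all cones. As $H$ is finite, we can define
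$$\psi(\alpha)=\lim_{\Gamma\to\mathcal U}\phi_\Gamma(\alpha).$$
By properties 1–3, $\psi$ is a cocycle extending $\phi$. ∎

### 4.3. Proof of Theorem 4(a)

Let $(h_k)$ list each element of $H$ infinitely often, and let
$$Z=\{0\}\cup\bigcup_k\{z\in\mathbb C:|z|=2^{-k}\}.$$
Every nonconstant path in $Z$ has the form $2^{-k}e^{2\pi i\theta(t)}$ with $\theta$ continuous. Assigning it the value $h_k^{\lfloor\theta(1)\rfloor-\lfloor\theta(0)\rfloor}$ defines a cocycle on $Z$. Apply Lemma 9 to obtain $(X_0,\phi_0)$.

Let $O$ be a neighbourhood of $0$ in $X_0$. The values of loops at $0$ in $O$ form a subgroup of $H$. For large $k$, the $k$th circle lies in $O$ and is joined to $0$ within $O$. So this subgroup meets every conjugacy class. A finite group is not the union of the conjugates of a proper subgroup, so the subgroup is all of $H$.

Given $(X_n,\phi_n)$, apply Lemma 8 at $0$ and then Lemma 9 to obtain $(X_{n+1},\phi_{n+1})$. All $X_n$ lie in one separable Hilbert space $E$. Form the telescope
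$$X=\bigcup_nX_n\times[n,\infty)\subseteq E\times\mathbb R,\qquad x=(0,0).$$

This space is path connected. To check local path connectedness at $(y,t)$, let $n=\lfloor t\rfloor$. A nearby point $(y',t')\in X$ has $y'\in X_n$. Move it vertically to $(y',t)$, and then along a small path in $X_n\times\{t\}$ to $(y,t)$.

Every compact subset of $X$ projects into some $X_n$. So projecting and applying $\phi_n$ for large $n$ defines a homomorphism $\Phi:\pi_1(X,x)\to H$. As shown above, every element of $H$ is the value of arbitrarily small loops at $x$.

Suppose $\Phi([\gamma])=1$, and $\gamma$ lies below height $n$. Slide $\gamma$ vertically to height $n+1$. There it is null-homotopic, by the construction of $X_{n+1}$. So $\Phi$ is an isomorphism.

By the product and countable sum theorems, $\dim X\le3$. By the Menger–Nöbeling theorem, $X$ embeds in $\mathbb R^7$. ∎

## 5. The Borel case

All pointclasses are boldface. The class $\Sigma^1_2$ contains the analytic and coanalytic sets. It is closed under countable unions, countable intersections, Borel preimages and projections. We use two further standard facts; see [10, Chapters 25–26].

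- Under MA + ¬CH, every $\Sigma^1_2$ set has the Baire property.
- Under $V=L$, every uncountable standard Borel space has a $\Delta^1_2$ well-ordering $\prec$ of type $\omega_1$ for which the relation "$(c_k)_{k\in\omega}$ enumerates $\{c':c'\preceq c\}$" is $\Sigma^1_2$.

**Proof of Theorem 4(c).** Choose essential loops $l_n$ converging to $x$. The relation "$l^A$ and $l^B$ are homotopic in $X$" is $\Sigma^1_2$. Indeed, it asserts the existence of a homotopy in the ambient Polish space all of whose values lie in $X$. So its restriction to the square of any doughnut has the Baire property there. By Lemma 5, the proof of Theorem 1(b) applies to $f(A)=[l^A]$, and gives $|\pi_1(X,x)|\geq2^{\aleph_0}$. ∎

For Theorem 4(b), assume $V=L$. Call a pair $(X,\phi)$ *definable* if $X$ is Borel and, for every $h\in H$, the set of paths in $X$ of value $h$ is $\Sigma^1_2$ in $C([0,1],E)$.

The initial pair on $Z$ is definable. It suffices to show that Lemmas 8 and 9 hold within the class of definable pairs. The telescope is then Borel, and so is its embedded image in $\mathbb R^7$, by the Lusin–Souslin theorem.

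### 5.1. Lemma 8 for definable pairs

The set $N$ is $\Sigma^1_2$, so it is the projection of a coanalytic subset of $\Omega\times\omega^\omega$. Pulling back along a continuous surjection $C\to\Omega\times\omega^\omega$, we may take $S$ to be coanalytic. We now enlarge $X'$ to a Borel set by adding new path components.

The analytic set $C\setminus S$ is the projection of a Borel set $P\subseteq C\times(0,1)$. By placing copies of $P$ in a sequence of subintervals, we can arrange that each nonempty section $P_s$ accumulates at both $0$ and $1$. Put
$$X''=X\cup\{o\}\cup\{j(s,z,t):s\in C,\ z\in S^1,\ 0<t<1,\ (s,t)\notin P\}.$$
This set is Borel and relatively compact, contains $X'$, and has dimension at most $2$. The set $X''\setminus X'$ consists of the displayed points with $s\notin S$, so it is analytic.

Consider a path in $X''$ starting in $X''\setminus X'$. Its parameter $s$ stays constant while $0<t<1$. Its parameter $t$ cannot cross a point of $P_s$, so it never reaches $0$ or $1$. Thus no path joins $X''\setminus X'$ to $X'$. Extend $\phi'$ by giving the value $1$ to all paths in $X''\setminus X'$.

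Being a path in $X'$ is a coanalytic condition. Such a path has value $h$ exactly when it has a rational subdivision into pieces lying in $U$ or $U'$ whose values multiply to $h$. These values are computed by applying $\phi$ to paths that depend in a Borel way on the pieces. So this condition is $\Sigma^1_2$. The paths in $X''\setminus X'$ are the paths in $X''$ that start there, and they also form a $\Sigma^1_2$ set. Hence $(X'',\phi')$ is the required definable extension.

### 5.2. Lemma 9 for definable pairs

The space $Y$ is Borel. We must choose $\mathcal U$ so that $\psi$ is definable.

**Only countably many vertices matter.** For a path $\alpha$ in $Y$, let $V(\alpha)$ be the set of $v\in\hat F$ for which $\alpha_v$ is defined and nonconstant. It is bounded. We show that it is countable.

Let $v\ne w$ lie in $V(\alpha)$, with $\tilde\alpha(t_v)=v$ and $\tilde\alpha(t_w)=w$. Suppose $v_n\ne w_n$. Then every point of $T_n$ lies in the component of $T_n\setminus\{v_n\}$ containing $w_n$, or in the component of $T_n\setminus\{w_n\}$ containing $v_n$. For each $t$, one of these alternatives holds for $\tilde\alpha_n(t)$ for infinitely many $n$. By (2),
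$$\alpha_v(t)=\alpha_v(t_w)\quad\text{or}\quad\alpha_w(t)=\alpha_w(t_v).$$
Consequently $\alpha_v$ and $\alpha_w$ cannot both be injective on the same three-element set. Every nonconstant path is injective on some set of three rationals, so $V(\alpha)$ is countable.

By the subdivision formula,
$$\phi_\Gamma(\alpha)=\phi_{\Gamma\cap V}(\alpha)\qquad\text{whenever }V\supseteq V(\alpha).\tag{3}$$

**Two complexity estimates.** The space $T$ is Polish and $\sigma$ is Borel. So being the lift $\tilde\alpha$ of a given path $\alpha$ in $Y$ is a Borel condition.

We have $v\in V(\alpha)$ exactly when there are $s,t$ with $\tilde\alpha(s)=\tilde\alpha(t)=v$ and $\alpha(s)\ne\alpha(t)$. Hence "$V(\alpha)\subseteq\{v^k:k\in\omega\}$" is coanalytic in $\alpha$, $\tilde\alpha$ and the sequence $(v^k)$.

For finite $A\subseteq\hat F$, given as a tuple, the relation $\phi_A(\alpha)=h$ is $\Sigma^1_2$. It asserts the existence of the lift, of the paths $\alpha_v$ for those $v\in A$ that the lift visits, and of a suitable rational subdivision whose values multiply to $h$. Here the characterization of $\alpha_v$ in Claim 1 is a coanalytic condition.

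**The ultrafilter.** A *code* is a pair $c=((v^k)_{k\in\omega},\mathcal B)$, where $(v^k)$ is an injective sequence in $\hat F$ with bounded range, and $\mathcal B$ is a family of finite subsets of $\omega$. Codes form a standard Borel space. Put
$$W(c)=\{\Gamma\in\mathcal G:\{k:v^k\in\Gamma\}\in\mathcal B\}.$$
The set $\{k:v^k\in\Gamma\}$ is always finite, by Claim 2.

Call a subset of $\mathcal G$ *cofinal* if it meets every cone. Let $W=W(c_1)\cap\dots\cap W(c_r)$, and let $V$ be the union of the ranges of the sequences in these codes. Then $W$ is cofinal if and only if
$$\text{for every finite tuple $\bar g$ from $\hat F$ there is a finite $A\subseteq V$ with }\langle\bar g,A\rangle\in W.\tag{4}$$
Clearly (4) implies cofinality. Conversely, if $\Gamma\in W$ contains $\bar g$, take $A=\Gamma\cap V$. This set is finite by Claim 2. Since $\langle\bar g,A\rangle\cap V=\Gamma\cap V$, we get $\langle\bar g,A\rangle\in W$.

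The existential quantifier in (4) ranges over a countable set. So cofinality of $W$ is a coanalytic condition on $c_1,\dots,c_r$.

Proceed recursively along the well-ordering $\prec$ of the codes. *Accept* $c$ if
$$W(c)\cap W(c_1)\cap\dots\cap W(c_r)$$
is cofinal for every finite list of previously accepted codes, including the empty list. The accepted sets and the cones have the finite intersection property. Let $\mathcal U$ be any ultrafilter containing them all. If $c$ is not accepted, then $W(c)$ is disjoint from the intersection of a cone and finitely many accepted sets. Hence
$$W(c)\in\mathcal U\iff c\text{ is accepted}.\tag{5}$$

The set of accepted codes is $\Sigma^1_2$. Indeed, $c$ is accepted exactly when there are an enumeration of $\{c':c'\preceq c\}$ and a sequence of decisions on it that obeys the rule and accepts $c$. Obeying the rule is a $\Delta^1_2$ condition, since it is built from $\prec$ and (4) using Boolean operations and number quantifiers.

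**Definability of $\psi$.** We claim that a path $\alpha$ in $Y$ has $\psi(\alpha)=h$ if and only if there is an accepted code $c=((v^k),\mathcal B)$ such that
$$V(\alpha)\subseteq\{v^k:k\in\omega\}\qquad\text{and}\qquad\phi_{\{v^k:k\in A\}}(\alpha)=h\ \text{ for all }A\in\mathcal B.$$

If there is such a code, then (3) gives $\phi_\Gamma(\alpha)=h$ for all $\Gamma\in W(c)$. Since $W(c)\in\mathcal U$, we have $\psi(\alpha)=h$.

Conversely, suppose $\psi(\alpha)=h$. Let $(v^k)$ enumerate the countably infinite bounded set $V(\alpha)\cup\{a_n:n\in\omega\}$ without repetition. Let $\mathcal B$ consist of all finite $A$ giving the value $h$. By (3), $W(c)=\{\Gamma:\phi_\Gamma(\alpha)=h\}$, which lies in $\mathcal U$. By (5), $c$ is accepted.

By the estimates above, this characterization is $\Sigma^1_2$. So $(Y,\psi)$ is definable, and Theorem 4(b) follows. ∎
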